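\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\APL}{A_{\mathrm{PL}}}
\newcommand{\cs}{\mathbin{\#}}

\title[Simply connected manifolds not dominated by products]
{Simply connected manifolds that are not dominated by products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(N\ge19\). We construct a closed, simply connected, smooth
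\(N\)-manifold that receives no map of nonzero degree from a product
of two closed manifolds of positive dimension. This gives a negative
answer to the question of Kotschick and L\"oh, in [J. London Math.
Soc. 79 (2009), pp. 545--561], whether every closed manifold with
finite fundamental group is dominated by a product. The answer was
shown to be positive up to dimension five by Neofytidis, in [Topology
Appl. 178 (2014), pp. 360--371]. We also obtain examples with any
finitely presented fundamental group, and we show that a simply
connected example is never formal. The proof combines two obstructions.
A relation \(y^2=x^3\) in cohomology forces one factor of a dominating
product to be a circle or a surface. Such a factor is then excluded
by linearizing the minimal model and applying Poincar\'e duality.
\end{abstract}
\maketitle

\section{Introduction}

Manifolds in this paper are closed, connected and oriented. A manifold
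\(X\) dominates a manifold \(M\) of the same dimension if there is a
continuous map \(X\to M\) of nonzero degree. We say that \(M\) is
\emph{dominated by a product} if one can take \(X=X_1\times X_2\) with
both factors of positive dimension. Gromov raised the problem of
representing homology classes by products, and by products of surfaces
in particular \cite[Chapter 5]{Gromov}. Kotschick and L\"oh proved
that a rationally essential manifold is not dominated by a product if
its fundamental group is not presentable by a product \cite{KL}. This
applies, for example, to negatively curved manifolds.

Their obstruction gives no information when the fundamental group is
finite, and they asked whether every manifold with finite fundamental
group is dominated by a product (\cite[Section 7]{KL}; see also
\cite{Neo}). The answer is positive up to dimension five. Dimension
four is treated in \cite[Proposition 7.1]{KL}, and dimensions four and
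five are treated in \cite{Neo} by means of branched coverings.

\begin{theorem}[Kotschick, L\"oh; Neofytidis]\label{thm:known}
Every simply connected manifold of dimension four or five is dominated
by a product.
\end{theorem}

In the opposite direction, Milivojevi\'c, Stelzig and Zoller proved
that a manifold dominated by a formal manifold is formal \cite{MSZ}.
A nonformal manifold is therefore not dominated by a product of
surfaces, or by any product all of whose factors are formal. In the
question of Kotschick and L\"oh, however, both factors are arbitrary.
Their fundamental groups may be large even though the target is
simply connected.

We show that the answer is negative in all dimensions from \(19\) on.

\begin{theorem}\label{thm:main}
For every \(N\ge19\) there is a closed, simply connected, smooth
\(N\)-manifold \(M_N\) with the following property. If \(X_1\) and
\(X_2\) are manifolds of positive dimensions with sum \(N\), then
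every continuous map
\[
 X_1\times X_2\longrightarrow M_N
\]
has degree zero.
\end{theorem}

The theorem and its proof have two applications. The first shows that
no condition on the fundamental group guarantees domination by a
product.

\begin{theorem}\label{thm:groups}
Let \(Y\) be a smooth manifold of dimension \(N\ge19\). Then no
connected finite cover of \(Y\cs M_N\) is dominated by a product.
In particular, every finitely presented group is the fundamental group
of a smooth \(N\)-manifold that is not dominated by a product.
\end{theorem}

The second shows that an obstruction to formality has to enter any
proof of Theorem \ref{thm:main}. Let \((A,d)\) be the minimal Sullivan
model of a simply connected \(N\)-manifold. A \emph{scaling derivation}
is a derivation \(A\to A\) of degree zero that commutes with \(d\) and
induces a nonzero map on \(H^N(A)\).

\begin{theorem}\label{thm:circle}
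For a simply connected manifold \(M\) of dimension \(N\ge2\), each of
the following statements implies the other two:
\begin{enumerate}
\item \(M\) is dominated by \(S^1\times Y\) for some manifold \(Y\);
\item \(M\) is dominated by some \(X_1\times X_2\), where \(X_1\) is
formal of positive dimension and \(X_2\) may be a point;
\item the minimal model of \(M\) has a scaling derivation.
\end{enumerate}
In particular, if \(M\) is formal, then it is dominated by a product.
\end{theorem}

The manifold in Theorem \ref{thm:main} is a connected sum
\[
 M_N=F_N\cs F_N\cs W_N .
\]
Here \(F_N\) is obtained from the torus \(T^N\) by killing the
fundamental group by surgery. Let \(\sigma\) be the standard
symplectic class on \(T^N\times T^N\). Surgery on the first torus
destroys \(\sigma\), but the classes \(x=\sigma^2\) and \(y=\sigma^3\)
survive. Given a map from a product, their K\"unneth components are the
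coefficients of polynomials with
\[
 y(t)^2=x(t)^3,\qquad \deg x\le2,\qquad \deg y\le3 .
\]
The two copies of \(F_N\) give two such solutions which annihilate
each other. From this we deduce that a product dominating
\(F_N\cs F_N\) has a factor of dimension at most two
(Proposition \ref{prop:small}). The connected sum thus plays a role
similar to that of a free product of fundamental groups in \cite{KL}.

A factor of dimension at most two is formal, and \(W_N\) excludes
formal factors. For this step we adapt the method by which Yang and
Liu compare the pentagonal tensor of Nagy and Nordstr\"om \cite{NN}
with the fourth obstruction to formality \cite[Section 4]{YL}. They
linearize a free model, and use Poincar\'e duality to convert a
functional on the linearized complex into a Harrison cochain. We
linearize the minimal model instead of the bar-cobar model. A formal
factor supplies the functional, and duality converts it into a scaling
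derivation. Duality is used in a related way, to transfer information
along a map of nonzero degree, in \cite{MSZ}. The manifold \(W_N\) has
no scaling derivation because its fundamental class has two
expressions of different weights. For even \(N\), one is a cup power
and the other is a multiple of a value of the pentagonal tensor.

Section \ref{sec:prelim} collects the results that we quote.
Section \ref{sec:small} bounds the dimension of the smaller factor.
Section \ref{sec:formal} treats formal factors and completes the proof
of Theorem \ref{thm:main}. Section \ref{sec:applications} contains the
two applications and the questions that remain.

\subsection*{AI Usage Statement}
This paper was produced by an AI model. No proof in it depends on a
computer calculation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded conventions and Sullivan models}\label{subsec:models}

Cohomology has rational coefficients. Tensor products are taken over
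\(\Q\), and tensor products of graded algebras carry the Koszul sign.
The elements of even total degree in a graded commutative algebra form
an ordinary commutative ring. We write \(\Lambda V\) for the free
graded commutative algebra on \(V\), and \(V^\vee\) for the dual of a
vector space. A CDGA is a commutative differential graded algebra.

Let \(\APL(X)\) be the CDGA of polynomial forms on a space \(X\). The
space is formal if \(\APL(X)\) is joined to \((H^*(X),0)\) by a zigzag
of quasi-isomorphisms of CDGAs. This definition does not require \(X\)
to be simply connected. We use the following standard facts.

\begin{enumerate}[label=(\alph*)]
\item For manifolds \(X_1,X_2\), the natural map
\(\APL(X_1)\otimes\APL(X_2)\to\APL(X_1\times X_2)\) is a
quasi-isomorphism. A morphism from a Sullivan algebra lifts, up to
homotopy, through any quasi-isomorphism of CDGAs
\cite[Section 12]{FHT}.
\item A morphism from a semifree differential graded module lifts, up
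to chain homotopy, through any quasi-isomorphism of modules
\cite[Proposition 6.4]{FHT}.
\item Manifolds of dimension one or two are formal. This is immediate
for the circle. Surfaces are K\"ahler, hence formal over \(\mathbb R\)
\cite{DGMS}, and formality descends to \(\Q\)
\cite[Corollary 6.9]{HS}.
\end{enumerate}

\subsection{Representing homology classes}

By Thom's theorem \cite{Thom}, the rational homology of a space is
spanned by the images of fundamental classes of smooth manifolds. We
also need the following classical refinement.

\begin{proposition}\label{prop:surgery}
Let \(Z\) be a simply connected CW complex with finite skeleta, let
\(N\ge8\), and let \(\alpha\in H_N(Z;\Q)\). There are a smooth
\(N\)-manifold \(W\) and a map \(h:W\to Z\) such that \(h_*[W]=m\alpha\)
for some integer \(m\ne0\), and \(\pi_i(h)\) is an isomorphism for
\(i\le3\).
\end{proposition}

\begin{proof}
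By Serre's finiteness theorem, framed bordism satisfies
\(\Omega_N^{\mathrm{fr}}(Z)\otimes\Q\cong H_N(Z;\Q)\). So some
\(m\alpha\) is represented by a framed manifold. Surgery below the
middle dimension makes the map to \(Z\)
\(\lfloor N/2\rfloor\)-connected without changing its bordism class
\cite[Proposition 4]{Kreck}.
\end{proof}

\subsection{The pentagonal cocycle}\label{subsec:pentagonal}

Let \(e_0,\ldots,e_4\) have degree two, and let \(g_{ij}=g_{ji}\),
for \(0\le i<j\le4\), have degree three. Put
\begin{equation}\label{eq:C}
 C=\Lambda(e_i,g_{ij}),\qquad de_i=0,\qquad dg_{ij}=e_ie_j .
\end{equation}
For \(1\le r\le4\), define an element of degree \(3r-1\) by
\[
 P_r=\sum_{i=1}^r(-1)^{i-1}e_i\,
 g_{01}\cdots\widehat{g_{0i}}\cdots g_{0r}.
\]
We have \(d(g_{01}\cdots g_{0r})=e_0P_r\). Since \(e_0\) is not a zero
divisor in \(C\), it follows that \(dP_r=0\). The cocycle \(P_2\)
represents a triple Massey product. The cocycle
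\[
 P_3=e_1g_{02}g_{03}+e_2g_{03}g_{01}+e_3g_{01}g_{02}
\]
is the obstruction to formality introduced by Fern\'andez and Mu\~noz
\cite{FM}, and its class is a value of the pentagonal tensor
\cite[Section 2.2]{NN}. Only the explicit formulas are used below.

\section{From a dominating product to a factor of dimension at most two}
\label{sec:small}

In this section only cohomology rings are used. We construct \(F_N\),
study the equation \(y^2=x^3\) over a ring with nilpotent elements, and
apply the result to \(F_N\cs F_N\).

Suppose that \(x,y\) are elements of a commutative ring with
\(y^2=x^3\). For \(n\ge2\), put
\[
 z_n=z_n(x,y)=x^iy^j,\qquad 2i+3j=n,\quad i,j\ge0 .
\]
This does not depend on the choice of \((i,j)\), and
\(z_mz_n=z_{m+n}\).

\subsection{Surgery on the torus}

Let \(N\ge4\). Choose disjoint embedded circles in \(T^N\) representing
a basis of \(\pi_1(T^N)\), and trivialize their normal bundles. Let
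\(F_N\) be the result of surgery on these circles. Put
\(K=\Lambda(\eta_1,\ldots,\eta_N)\) with \(|\eta_i|=1\).

\begin{lemma}\label{lem:torus}
The manifold \(F_N\) is simply connected. There are elements
\[
 x\in H^2(F_N)\otimes K^2,\qquad y\in H^3(F_N)\otimes K^3
\]
such that \(y^2=x^3\) and \(z_N(x,y)\ne0\).
\end{lemma}

\begin{proof}
Let \(U\) be the trace of the surgery. Up to homotopy, \(U\) is
obtained from \(T^N\) by attaching \(2\)-cells along the circles, and
from \(F_N\) by attaching cells of dimension \(N-1\ge3\). Hence
\(\pi_1(F_N)\cong\pi_1(U)=1\). The group \(H^*(U,T^N)\) is concentrated
in degree two, and \(H^1(T^N)\to H^2(U,T^N)\) is an isomorphism.
Restriction therefore identifies \(H^*(U)\) with the subalgebra
\(\Q\oplus H^{\ge2}(T^N)\) of
\(H^*(T^N)=\Lambda(\xi_1,\ldots,\xi_N)\).

Put \(\sigma=\sum_i\xi_i\otimes\eta_i\in H^*(T^N)\otimes K\). The
summands commute and have square zero, so
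\[
 \sigma^N=\pm N!\,\xi_1\cdots\xi_N\otimes\eta_1\cdots\eta_N\ne0 .
\]
For \(n\ge2\), the element \(\sigma^n\) belongs to \(H^n(U)\otimes K^n\).
Let \(x,y\) be the restrictions of \(\sigma^2,\sigma^3\) to \(F_N\).
Then \(y^2=x^3\), and \(z_N(x,y)\) is the restriction of \(\sigma^N\).
It is nonzero because \(F_N\) and \(T^N\) are homologous in \(U\).
\end{proof}

\subsection{Polynomial solutions of \texorpdfstring{\(y^2=x^3\)}{the cusp equation}}

Let \(R\) be any commutative \(\Q\)-algebra. Throughout this
subsection,
\[
 x=x_0+x_1t+x_2t^2,\qquad y=y_0+y_1t+y_2t^2+y_3t^3
\]
are elements of \(R[t]\) with \(y^2=x^3\). A prime denotes the
derivative with respect to \(t\). Put
\[
 a=x',\qquad b=x''=2x_2,\qquad D=a^2-2xb=x_1^2-4x_0x_2 .
\]
Both \(b\) and \(D\) are constants. The next lemma says that, for large
\(m\), one may differentiate \(z_m\) as if it were \(x^{m/2}\).

\begin{lemma}\label{lem:derivatives}
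We have
\begin{align}
 z_m'&=\tfrac m2\,a\,z_{m-2} &&(m\ge8),\label{eq:first}\\
 z_m''&=\tfrac{m(m-1)}2\,b\,z_{m-2}+\tfrac{m(m-2)}4\,D\,z_{m-4}
   &&(m\ge10),\label{eq:second}\\
 D^2z_n&=0 &&(n\ge7).\label{eq:disc}
\end{align}
If \(x_2=y_3=0\), then also \(a^3z_n=0\) for \(n\ge7\).
\end{lemma}

\begin{proof}
Differentiating \(y^2=x^3\) gives \(2yy'=3x^2a\). Multiplication by
\(z_{n-4}\) yields
\begin{equation}\label{eq:base}
 z_{n-1}\,y'=\tfrac32\,a\,z_n\qquad(n\ge7).
\end{equation}
We claim that
\begin{equation}\label{eq:euler}
 x\,z_m'=\tfrac m2\,a\,z_m\qquad(m\ge6).
\end{equation}
This is clear for even \(m\). For \(m=2j+3\ge7\), we have \(z_m=x^jy\)
and \(xz_m'=jaz_m+z_{m-1}y'\), so \eqref{eq:base} applies.

For \(m\ge8\), differentiate \(z_m=xz_{m-2}\) and use \eqref{eq:euler}
to obtain \eqref{eq:first}. Applying \eqref{eq:first} twice and
substituting \(a^2=D+2xb\) gives \eqref{eq:second}.

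Define \(Q_1=\frac32a\) and \(Q_{i+1}=xQ_i'+(\frac32-i)aQ_i\). Then
\begin{equation}\label{eq:higher}
 z_{n+2i-3}\,y^{(i)}=Q_i\,z_n\qquad(n\ge7,\ i\ge1).
\end{equation}
Indeed, the case \(i=1\) is \eqref{eq:base}. Differentiate
\eqref{eq:higher} and multiply by \(x\). Both indices are at least six,
so \eqref{eq:euler} gives
\[
 \tfrac{n+2i-3}2\,aQ_iz_n+z_{n+2i-1}\,y^{(i+1)}
 =xQ_i'z_n+\tfrac n2\,aQ_iz_n ,
\]
which is the case \(i+1\). Using \(x'=a\), \(a'=b\) and \(b'=0\), we
compute
\[
 Q_2=\tfrac34(a^2+2xb),\qquad
 Q_3=\tfrac38(6xab-a^3),\qquad
 Q_4=\tfrac9{16}(a^2-2xb)^2=\tfrac9{16}D^2 .
\]
Since \(y^{(4)}=0\), the case \(i=4\) of \eqref{eq:higher} proves
\eqref{eq:disc}. If \(x_2=y_3=0\), then \(b=0\) and \(y'''=0\), and the
case \(i=3\) proves the last assertion.
\end{proof}

\begin{proposition}[Degree bounds]\label{prop:degree}
The polynomial \(z_N=z_N(x,y)\) has the following properties.
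\begin{enumerate}
\item If \(k\ge1\), \(x_2^k=0\) and \(N\ge2k+13\), then
\(\deg z_N\le2k+1\).
\item If \(x_2=y_3=0\) and \(N\ge13\), then \(\deg z_N\le2\).
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), put \(w_{ij}=D^ib^jz_{N-4i-2j}\). We show by induction on
\(r\) that \(z_N^{(2r)}\) is a rational linear combination of the
\(w_{ij}\) with
\begin{equation}\label{eq:range}
 i+j=r,\qquad 0\le i\le1,\qquad 0\le j\le k-1 .
\end{equation}
The case \(r=0\) is trivial. For \((i,j)\) as in \eqref{eq:range}, we
have \(N-4i-2j\ge N-2k-2\ge11\). By \eqref{eq:second}, \(w_{ij}''\) is
a combination of \(w_{i,j+1}\) and \(w_{i+1,j}\). If \(j+1=k\), the
first of these vanishes because \(b^k=0\). If \(i+1=2\), the second
vanishes by \eqref{eq:disc}, because \(N-8-2j\ge N-2k-6\ge7\). This
completes the induction. No pair satisfies \eqref{eq:range} for
\(r=k+1\). Hence \(z_N^{(2k+2)}=0\), and (1) follows since \(R\) is a
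\(\Q\)-algebra.

In case (2), \(a\) is a constant. Three applications of
\eqref{eq:first} show that \(z_N'''\) is a rational multiple of
\(a^3z_{N-6}\), which is zero by Lemma \ref{lem:derivatives}.
\end{proof}

We also need an elementary observation, familiar from McCoy's theorem
on zero divisors in polynomial rings \cite{McCoy}.

\begin{lemma}\label{lem:mccoy}
If \(v\in R[t]\) has degree at most \(m\) and \(xv=0\), then
\(x_2^{m+1}v=0\).
\end{lemma}

\begin{proof}
The coefficient of \(t^{m+2}\) in \(xv\) is the coefficient of \(t^m\)
in \(x_2v\). So \(x_2v\) has degree at most \(m-1\), and it is again
annihilated by \(x\). Repeat this step \(m\) more times.
\end{proof}

\subsection{The connected sum}

\begin{proposition}\label{prop:small}
Let \(N\ge19\). If \(X_1\times X_2\) dominates \(F_N\cs F_N\), then
\(X_1\) or \(X_2\) has dimension at most two.
\end{proposition}

\begin{proof}
Put \(p=\dim X_1\) and \(q=\dim X_2\). We may assume that \(p\ge q\),
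so that \(p\ge10\). Let \(\widetilde K\) be a second copy of \(K\), and
let \(R\) be the commutative algebra of elements of even total degree
in
\begin{equation}\label{eq:factorization}
 H^*(X_1\times X_2)\otimes K\otimes\widetilde K
 \;\cong\;
 \bigl(H^*(X_1)\otimes K\bigr)\otimes
 \bigl(H^*(X_2)\otimes\widetilde K\bigr).
\end{equation}
Apply Lemma \ref{lem:torus} to the first copy of \(F_N\) with
coefficients \(K\), and to the second with coefficients
\(\widetilde K\). Pull the resulting elements back along
\[
 X_1\times X_2\longrightarrow F_N\cs F_N\longrightarrow F_N\vee F_N .
\]
This gives \(x,y,\tilde x,\tilde y\in R\) with
\begin{equation}\label{eq:relations}
 y^2=x^3,\qquad \tilde y^2=\tilde x^3,\qquad x\tilde x=x\tilde y=0 .
\end{equation}
Both maps \(X_1\times X_2\to F_N\) have nonzero degree, so
\(z_N(x,y)\) and \(z_N(\tilde x,\tilde y)\) are nonzero. They have
degree \(p\) in \(H^*(X_1)\) and degree \(q\) in \(H^*(X_2)\).

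For \(u\in R\), let \(u_i\) be its component of degree \(i\) in
\(H^*(X_1)\). The gradings of \(H^*(X_1)\) and \(H^*(X_2)\) give two
ring homomorphisms \(\gamma_1,\gamma_2:R\to R[t]\), where \(\gamma_k\)
multiplies an element of degree \(i\) in \(H^*(X_k)\) by \(t^i\). Thus
\[
\begin{aligned}
 \gamma_1(x)&=x_0+x_1t+x_2t^2,\\
 \gamma_2(\tilde x)&=\tilde x_2+\tilde x_1t+\tilde x_0t^2,\\
 \gamma_2(\tilde y)&=\tilde y_3+\tilde y_2t+\tilde y_1t^2+\tilde y_0t^3 .
\end{aligned}
\]
Proposition \ref{prop:degree} applies to the pairs
\((\gamma_1x,\gamma_1y)\) and \((\gamma_2\tilde x,\gamma_2\tilde y)\),
and
\begin{equation}\label{eq:degrees}
 \deg z_N(\gamma_1x,\gamma_1y)=p,\qquad
 \deg z_N(\gamma_2\tilde x,\gamma_2\tilde y)=q .
\end{equation}

Apply \(\gamma_1\) to \(x\tilde x=x\tilde y=0\). Lemma \ref{lem:mccoy}
gives \(x_2^3\tilde x_0=0\) and \(x_2^4\tilde y_0=0\). Since \(X_1\)
and \(X_2\) are connected, \(x_2\) lies in the first tensor factor on
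the right of \eqref{eq:factorization}, while \(\tilde x_0\) and
\(\tilde y_0\) lie in the second. A tensor product of nonzero vectors
is nonzero. Therefore
\begin{equation}\label{eq:dichotomy}
 x_2^3\ne0\ \Longrightarrow\ \tilde x_0=0,
 \qquad
 x_2^4\ne0\ \Longrightarrow\ \tilde y_0=0 .
\end{equation}

Since \(p>7\) and \(N\ge19\), Proposition \ref{prop:degree}(1) with
\(k=3\) and \eqref{eq:degrees} show that \(x_2^3\ne0\). Hence
\(\tilde x_0=0\). The same statement with \(k=1\), applied to
\((\gamma_2\tilde x,\gamma_2\tilde y)\), now gives \(q\le3\).

Write \(z_N(x,y)=x^jy^e\) with \(e\in\{0,1\}\), so that \(j\ge8\), and
expand it in the components of \(x\) and \(y\). The elements \(x_0\)
and \(x_1\) have positive degree in \(H^*(X_2)\). A monomial of degree
\(q\le3\) in \(H^*(X_2)\) thus contains at least \(j-3\ge5\) factors
\(x_2\). Since \(z_N(x,y)\ne0\), we obtain \(x_2^4\ne0\), and
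\eqref{eq:dichotomy} gives \(\tilde y_0=0\). Finally,
Proposition \ref{prop:degree}(2), applied to
\((\gamma_2\tilde x,\gamma_2\tilde y)\), gives \(q\le2\).
\end{proof}

\section{From a formal factor to a scaling derivation}\label{sec:formal}

Let \(M\) be a simply connected manifold of dimension \(N\ge2\), with
minimal Sullivan model \(A=(\Lambda V,d)\). Choose a cocycle
\(\omega\in A^N\) whose class spans \(H^N(A)\), and a linear map
\(\varepsilon:A^N\to\Q\) that vanishes on coboundaries and satisfies
\(\varepsilon(\omega)=1\). A derivation \(\theta\) of degree zero that
commutes with \(d\) is a scaling derivation exactly when
\(\varepsilon(\theta\omega)\ne0\).

\subsection{Linearization and Poincar\'e duality}

Modules over \(A\) are differential graded right modules. We regard
them as bimodules by graded commutativity.

\begin{definition}[Linearization]\label{def:linearization}
Let \(\Omega=V\otimes A\), and let \(\ell:A\to\Omega\) be the
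derivation of degree zero with \(\ell(v)=v\otimes1\) for \(v\in V\).
We give \(\Omega\) the module differential determined by
\(d(v\otimes1)=\ell(dv)\).
\end{definition}

This is the module of K\"ahler differentials of \(A\), and
\(d\ell=\ell d\). If \(\theta\) is a derivation of degree zero from
\(A\) to a module, and \(\theta\) commutes with the differentials, then
\(\theta=\widehat\theta\ell\) for a unique morphism of modules
\(\widehat\theta\). Conversely, \(g\ell\) is such a derivation for
every morphism \(g\) with source \(\Omega\). Since \(dv\) involves only
generators of degree less than \(|v|\), the submodules
\(V^{\le n}\otimes A\) exhibit \(\Omega\) as a semifree module.

\begin{proposition}\label{prop:duality}
Let \(\lambda:\Omega^N\to\Q\) be a linear map vanishing on
coboundaries. There is a derivation \(\theta:A\to A\) of degree zero,
commuting with \(d\), such that
\[
 \varepsilon(\theta\omega)=\lambda(\ell\omega).
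\]
\end{proposition}

\begin{proof}
Define a module \(A^\#\) by \((A^\#)^i=(A^{N-i})^\vee\) and
\[
 (\psi\cdot u)(v)=\psi(uv),\qquad
 (d\psi)(v)=-(-1)^{i}\psi(dv)
 \qquad\bigl(\psi\in(A^\#)^i,\ u,v\in A\bigr).
\]
Since \(\varepsilon\) and \(\lambda\) vanish on coboundaries, the
formulas
\[
 \pi(u)(v)=\varepsilon(uv),\qquad L(w)(v)=\lambda(wv)
\]
define morphisms of modules \(\pi:A\to A^\#\) and \(L:\Omega\to A^\#\).
Poincar\'e duality says that \(\pi\) is a quasi-isomorphism. By fact
(b) of Subsection \ref{subsec:models}, there is a morphism
\(g:\Omega\to A\) such that \(\pi g\) is chain homotopic to \(L\). Put
\(\theta=g\ell\).

The element \(\ell\omega\) is closed, so
\(\pi(\theta\omega)-L(\ell\omega)\) is a coboundary in \((A^\#)^N\).
Such a coboundary vanishes on \(1\in A\), because \(d1=0\). Evaluation
at \(1\) gives the assertion.
\end{proof}

\subsection{Products with a formal factor}

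\begin{proposition}\label{prop:formal}
Suppose that \(X_1\times X_2\) dominates \(M\), where \(X_1\) is formal
of dimension \(p>0\) and \(X_2\) may be a point. Then \(A\) has a
scaling derivation.
\end{proposition}

\begin{proof}
Put \(B=(H^*(X_1),0)\otimes\APL(X_2)\). By the formality of \(X_1\) and
fact (a) of Subsection \ref{subsec:models}, \(B\) is joined to
\(\APL(X_1\times X_2)\) by a zigzag of quasi-isomorphisms. Lifting
through this zigzag, we obtain from the dominating map a morphism
\(\varphi:A\to B\) with \([\varphi(\omega)]\ne0\). Choose a linear map
\(\varepsilon_B:B^N\to\Q\) that vanishes on coboundaries and has
\(\varepsilon_B(\varphi\omega)=1\).

Let \(E:B\to B\) be multiplication by \(i\) on
\(H^i(X_1)\otimes\APL(X_2)\). It is a derivation of degree zero. It
commutes with the differential, since the first tensor factor has zero
differential. On
\[
 H^N(B)=H^p(X_1)\otimes H^{N-p}(X_2)
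\]
it acts as multiplication by \(p\).

Regard \(B\) as an \(A\)-module through \(\varphi\). Then
\(E\varphi:A\to B\) is a derivation commuting with the differentials,
so it induces a morphism \(\widehat{E\varphi}:\Omega\to B\). The
functional \(\lambda=\varepsilon_B\widehat{E\varphi}\) on \(\Omega^N\)
vanishes on coboundaries, and
\[
 \lambda(\ell\omega)=\varepsilon_B(E\varphi\omega)=p\ne0 .
\]
Proposition \ref{prop:duality} now gives a scaling derivation.
\end{proof}

\begin{remark}
The same computation shows that \([\ell\omega]\ne0\) whenever \(A\) has
a morphism to a CDGA with positive weights that is nonzero on
\([\omega]\): take for \(E\) the weight derivation. The literature is
not consistent on this point. For the algebra of Arkowitz and Lupton
\cite[Example 5.2]{AL}, such a morphism is asserted in \cite{CMV},
whereas the direct calculation in \cite[Appendix A]{KNWY} amounts to
\([\ell\omega]=0\). Since that algebra is inflexible,
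Proposition \ref{prop:duality} agrees with the latter. Neither
statement is used here.
\end{remark}

\subsection{Manifolds without scaling derivations}

We prescribe a Postnikov stage and the image of the fundamental class
in it. M\"ullner used this way of restricting self-maps to construct
manifolds without orientation reversal \cite{Mullner}.

\begin{proposition}\label{prop:W}
For every \(N\ge10\) there is a simply connected smooth \(N\)-manifold
\(W_N\) whose minimal model has no scaling derivation.
\end{proposition}

\begin{proof}
Let \(C\) be the algebra \eqref{eq:C}. Give it the \(\Z^5\)-grading in
which \(e_0,\ldots,e_4\) have the standard basis vectors as
multidegrees, and \(g_{ij}\) has the multidegree of \(e_ie_j\). The
\emph{weight} \(|\mathbf m|\) of a multidegree \(\mathbf m\) is the sum
of its entries. The symmetric group \(\mathfrak S_5\) acts on \(C\) by
CDGA automorphisms, permuting the indices.

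We first find two classes of degree \(N\) and different weights. Take
\(r\in\{1,3\}\) if \(N\) is even, and \(r\in\{2,4\}\) if \(N\) is odd.
Since \(N\ge10\), the number \(j=(N-3r+1)/2\) is a nonnegative integer.
The element
\[
 u_r=e_1^{\,j}P_r
\]
is a multihomogeneous cocycle of degree \(N\), and its weight is
\(j+2r-1=(N+r-1)/2\). Sending all generators except
\(e_1,g_{02},g_{03},g_{04}\) to zero defines a CDGA morphism
\[
 C\longrightarrow\bigl(\Lambda(e_1,g_{02},g_{03},g_{04}),0\bigr).
\]
It sends \(u_r\) to \(e_1^{\,j+1}g_{02}\cdots g_{0r}\ne0\). Hence
\([u_r]\ne0\). Choose \(\alpha\in H^N(C)^\vee\) that is nonzero on each
of the finitely many classes \([\tau u_r]\), where
\(\tau\in\mathfrak S_5\) and \(r\) takes its two values.

Let \(Z\) be the total space of the principal \(K(\Z^{10},3)\)-fibration
over \(K(\Z^5,2)\) with \(k\)-invariants \(e_ie_j\), \(i<j\). It has
the homotopy type of a simply connected CW complex with finite skeleta,
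and its minimal model is \(C\). Thus \(\alpha\in H_N(Z;\Q)\), and
Proposition \ref{prop:surgery} gives \(h:W_N\to Z\), with \(W_N\)
simply connected. Let \((\Lambda V,d)\) be the minimal model of
\(W_N\). Since \(\pi_2(h)\) and \(\pi_3(h)\) are isomorphisms, a model
of \(h\) identifies \(C\) with \(\Lambda V^{\le3}\). By the choice of
\(\alpha\), each \(\tau u_r\) represents a nonzero class in
\(H^N(\Lambda V)\cong\Q\).

Let \(\theta\) be a derivation of \(\Lambda V\) of degree zero that
commutes with \(d\), and let \(c\) be the scalar by which it acts on
\(H^N(\Lambda V)\). For degree reasons, \(\theta\) preserves \(V^2\)
and \(V^3\). Write \(\theta e_i=\sum_kc_{ik}e_k\). For \(i\ne k\), the
element
\[
 \theta(e_i)e_k+e_i\theta(e_k)=d\theta(g_{ik})
\]
is a combination of square-free monomials. Its coefficient of \(e_k^2\)
is \(c_{ik}\), so \(c_{ik}=0\). Since \(d\) is injective on \(V^3\), it
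follows that
\[
 \theta e_i=c_{ii}e_i,\qquad \theta g_{ik}=(c_{ii}+c_{kk})g_{ik}.
\]
Thus \(\theta\) acts on the part of \(C\) of multidegree \(\mathbf m\)
as multiplication by \(\sum_ic_{ii}m_i\).

Each \(\tau u_r\) is therefore an eigenvector of \(\theta\). Its
eigenvalue is \(c\), because its class in \(H^N(\Lambda V)\) is
nonzero. Averaging these eigenvalues over \(\tau\in\mathfrak S_5\)
gives
\[
 c=\frac{N+r-1}2\cdot\frac15\sum_{i=0}^4c_{ii}.
\]
This holds for two different values of \(r\). Hence
\(\sum_ic_{ii}=0\) and \(c=0\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put \(M_N=F_N\cs F_N\cs W_N\). This manifold is smooth and simply
connected. Collapsing summands gives maps of degree one from \(M_N\) to
\(F_N\cs F_N\) and to \(W_N\).

Suppose that \(X_1\times X_2\) dominates \(M_N\), with both factors of
positive dimension. Then it dominates \(F_N\cs F_N\). By
Proposition \ref{prop:small}, one of the factors has dimension one or
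two, and is therefore formal. The product also dominates \(W_N\). By
Proposition \ref{prop:formal}, the minimal model of \(W_N\) has a
scaling derivation. This contradicts Proposition \ref{prop:W}.
\end{proof}

\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Every connected finite cover of \(Y\cs M_N\) dominates \(M_N\). A
product dominating such a cover would dominate \(M_N\), contrary to
Theorem \ref{thm:main}. For the last assertion, note that
\(\pi_1(Y\cs M_N)\cong\pi_1(Y)\), and that every finitely presented
group is the fundamental group of a smooth manifold in each dimension
at least four.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
The circle is formal, so (1) implies (2). By
Proposition \ref{prop:formal}, (2) implies (3).

Assume (3). Let \(\theta\) be a scaling derivation of the minimal model
\((\Lambda V,d)\), and let \(\omega\) be as in Section
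\ref{sec:formal}. We use the model of the free loop space \(LM\) due to
Vigu\'e-Poirrier and Sullivan (\cite{VS}; see also
\cite[Section 5.2]{FOT}). It is
\[
 \mathcal L=(\Lambda V\otimes\Lambda\bar V,d),\qquad
 |\bar v|=|v|-1,\qquad d\bar v=-s(dv),
\]
where \(s\) is the derivation of degree \(-1\) with \(sv=\bar v\) and
\(s\bar v=0\). The pullback of \([\omega]\) under the evaluation map
\(S^1\times LM\to M\) has component \(\pm[s\omega]\) in
\(H^1(S^1)\otimes H^{N-1}(LM)\cong H^{N-1}(\mathcal L)\).

Let \(\iota\) be the derivation of \(\mathcal L\) of degree one with
\(\iota v=0\) and \(\iota\bar v=\theta v\). Checking on generators
gives \(\iota s=\theta\) on \(\Lambda V\), and then
\(\iota d+d\iota=0\) on \(\mathcal L\). If \(s\omega=d\beta\), then
\(\theta\omega=-d\iota\beta\) is exact in \(\mathcal L\). It is then
exact in \(\Lambda V\), because \(\bar V\mapsto0\) defines a CDGA
retraction \(\mathcal L\to\Lambda V\). This contradicts the choice of
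\(\theta\). Hence \([s\omega]\ne0\).

By Thom's theorem, there are an \((N-1)\)-manifold \(Y\) and a map
\(Y\to LM\) under which \([s\omega]\) pulls back to a nonzero class.
The adjoint map \(S^1\times Y\to M\) has nonzero degree, which proves
(1). Finally, a formal \(M\) satisfies (2) with \(X_1=M\) and \(X_2\) a
point.
\end{proof}

\subsection*{Lower dimensions and higher connectivity}

We do not claim that \(19\) is the least dimension of a simply
connected manifold that is not dominated by a product. The full
strength of the assumption \(N\ge19\) is needed only where
Proposition \ref{prop:degree} is applied with \(k=3\). A finer study of
the relations \eqref{eq:relations}, or another choice of the summands
\(F_N\), might lower it.

Our examples have \(H^2\ne0\), and we do not know whether there are
examples of arbitrarily high connectivity. A natural first step is to
replace \(\sigma^2,\sigma^3\) by \(\sigma^r,\sigma^{r+1}\). We expect
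this to bound the dimension of the smaller factor in terms of \(r\).
That factor would no longer have to be formal, so
Proposition \ref{prop:formal} would have to be replaced by an
obstruction that excludes all factors of a given dimension.

\end{document}
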